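\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\BCM}{\mathrm{BCM}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of adjunction for BCM adjoint ideals}
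\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma, Schwede, Tucker, Waldron and Witaszek that the BCM adjoint ideal of a pair restricts to the BCM test ideal of the different. This includes inversion of adjunction for purely BCM-regular pairs and the normality of their divisorial centers. The proof consists of taking the Matlis dual of one commutative square. As an application, we describe the adjoint ideal by linear maps alone, without the derived category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Inductive arguments in birational geometry often proceed by restricting to a divisor. For this to work, good behavior of singularities has to pass from the ambient space to the divisor, and also in the opposite direction. The two implications are known as adjunction and inversion of adjunction. This note gives a short proof of both for the singularities defined by big Cohen-Macaulay (BCM) algebras.

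More precisely, let $R$ be a normal domain, let $D$ be a prime divisor on $\Spec R$ with ideal $I_D$, and let $S$ be the normalization of $R_D=R/I_D$. If $\Delta\geq 0$ does not contain $D$ in its support and $K_R+D+\Delta$ is $\bQ$-Cartier, then $S$ carries a natural $\bQ$-divisor $\diff_S(D+\Delta)$, the different. In characteristic zero, $(R,D+\Delta)$ is PLT near $D$ exactly when $(S,\diff_S(D+\Delta))$ is KLT \cite[Theorem 4.9]{Kol13}. Counterparts for $F$-singularities are due to Hara--Watanabe, Takagi, Schwede and Das \cite{HW02,Tak08,Sch09,Das15}.

In mixed characteristic one takes $R$ complete local and fixes BCM algebras $B$ over $R^+$ and $C$ over $R_D^+$, together with a map $B\to C$ of $R^+$-algebras. Such \emph{compatible} algebras exist by a theorem of Andr\'e \cite{And20}. Ma and Schwede used $C$ to define a test ideal $\tau_C$ \cite{MS21}. Ma, Schwede, Tucker, Waldron and Witaszek then used $B\to C$ to define an adjoint ideal, and proved the following \cite[Theorem A]{MSTWW}.

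\begin{theoremA}\textnormal{(Theorem \ref{thm.main} and Corollary \ref{cor.inversion})}
Suppose that $(R,\m)$ is a complete normal local domain of residue characteristic $p>0$, that $D$ and $\Delta$ are as above, and that $B\to C$ are compatible BCM algebras. Then
\[
\adj^D_{B\to C}(R,D+\Delta)\cdot S=\tau_C\big(S,\diff_S(D+\Delta)\big).
\]
Consequently, $(R,D+\Delta)$ is purely $\BCM_{B\to C}$-regular precisely when the pair $(S,\diff_S(D+\Delta))$ is $\BCM_C$-regular, and in that case $D$ is normal.
\end{theoremA}

The proof in \cite[Sections 2.1 and 3]{MSTWW} starts from multiplication by an element $g\in R^+$ on the sequence $0\to I_D\to R\to R_D\to 0$. It then passes to the sequence
\[
0\to R(K_R)\to R(K_R+D)\to Q\to 0,
\]
in which the first term has the injective hull as its top local cohomology. Most of the work goes into the cokernel $Q$. With $d=\dim R$, the steps are:
\begin{enumerate}
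\item identify the S2-ification of $Q$ with $\omega_{R_D}$, using the dualizing complex and the fact that $R$ is Cohen-Macaulay in codimension two;
\item extend multiplication by $g$ from $Q$ to $\omega_{R_D}$, and hence define it on $\omega_S$;
\item show that $H^{d-1}_\m(Q)$, $H^{d-1}_\m(\omega_{R_D})$ and $H^{d-1}_\m(\omega_S)$ have the same image in $H^{d-1}_\m(C)$, and that this image computes $\tau_C$;
\item recognize the dual of $H^{d-1}_\m(Q)\to H^d_\m(R(K_R))$ as the restriction of functions to $D$.
\end{enumerate}

Our proof omits all four steps. We dualize the first sequence as it stands, so that the two ideals appear as submodules of $\omega_R(D)$ and of $\omega_{R_D}$. The connecting map then dualizes to the residue map, which is the very map that defines the different. Thus there is nothing left to identify. Restriction of functions enters only through the $R$-linearity of the residue.

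What we retain from \cite{MSTWW} is the use of the vanishing $H^{d-1}_\m(B)=0$, and the factorization showing that the adjoint ideal lies in $R$. We prove the latter below and quote no result of that paper. Apart from the definitions, the proof needs only basic facts on local cohomology and canonical modules.

For a Cartier divisor, squares like ours are familiar from the deformation of $F$-rationality \cite{FW89} and of BCM-rationality \cite[Proposition 3.4]{MS21}. Adjoint submodules of $\omega_X(D)$ are considered in \cite{HLS}. Global versions of Theorem A appear in \cite[Theorem 7.2]{BMP23}, \cite{TY23} and \cite[Theorem 4.23]{HLS}. These work with finite covers or alterations instead of an arbitrary $B\to C$, and they rest on Bhatt's vanishing theorems. For adjunction for perfectoid pure pairs, see \cite{CFM26}.

The same square gives a description of the adjoint ideal in which no complex occurs. Here $\eta\in\omega_R(D)$ and $g\in R^+$ are the choices made in Definition \ref{def.adj}.

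\begin{theoremB}\textnormal{(Theorem \ref{thm.maps})}
Call $R$-linear maps $\phi\colon B\to\omega_R(D)$ and $\psi\colon C\to\omega_{R_D}$ compatible if they induce the same map $B\to\omega_{R_D}$. Then every $\psi$ is compatible with some $\phi$, and $\adj^D_{B\to C}(R,D+\Delta)\cdot\eta$ is the set of values $\phi(g)$, taken over all compatible pairs.
\end{theoremB}

\section{Definitions and first properties}
\label{sec.definitions}

We keep the notation of Theorem A and write $d=\dim R$. The ring $S$ is a complete normal local domain of dimension $d-1$, finite over $R_D$. We write $(-)^\vee$ for Matlis duality over $R$. On modules over $R_D$ or $S$, this agrees with Matlis duality over those rings. Since $(-)^\vee$ is exact, the dual of the image of a map is the image of the dual map.

An algebra over a local ring is \emph{big Cohen-Macaulay} if every system of parameters is a regular sequence on it. We fix a prime $I_D^+$ of $R^+$ lying over $I_D$, so that $R^+/I_D^+=R_D^+=S^+$. A bar denotes the image in this ring. We write $u\colon B\to C$ for the given map of $R^+$-algebras, and
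\[
I_{B\to C}=[\,B\xrightarrow{\;u\;}C\,]
\]
for the complex of $R^+$-modules in degrees $0$ and $1$. It sits in a triangle $I_{B\to C}\to B\to C\xrightarrow{+1}$. A map from a module to $I_{B\to C}$, in the derived category or otherwise, is the same as a map to $\ker u$. Note that $I_D^+B\subseteq\ker u$.

\subsection{Canonical modules and the residue}

For a complete local domain $T$ of dimension $e$, the canonical module $\omega_T=H^e_\m(T)^\vee$ is finitely generated and torsion-free of rank one. If $T$ is normal, then $\omega_T$ is reflexive, and so $\Hom_T(\omega_T,\omega_T)=T$; see \cite{Aoy83}. For every $T$-module $M$ we have $H^e_\m(M)=M\otimes_T H^e_\m(T)$, which gives a natural isomorphism
\begin{equation}\label{eq.duality}
H^e_\m(M)^\vee=\Hom_T(M,\omega_T).
\end{equation}
In particular $H^d_\m(I_D)^\vee=\Hom_R(I_D,\omega_R)=\omega_R(D)$. The dual of the exact sequence $H^{d-1}_\m(R_D)\to H^d_\m(I_D)\to H^d_\m(R)\to 0$ is the usual adjunction sequence
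\begin{equation}\label{eq.residue}
0\to\omega_R\to\omega_R(D)\xrightarrow{\;\res\;}\omega_{R_D}.
\end{equation}
Finally, $R_D\subseteq S$ induces the trace map $\omega_S\to\omega_{R_D}$. It is injective since $\dim S/R_D<d-1$. Both modules have rank one, so we may regard elements of $\omega_{R_D}$ as rational sections of $\omega_S$.

\subsection{The test ideal and the adjoint ideal}

To choose a canonical divisor is to choose a nonzero rational section of the canonical module, up to a unit. We state the two definitions so that this section is visible.

\begin{definition}[{\cite[Definition 6.2]{MS21}}]\label{def.tau}
Let $\Gamma$ be a $\bQ$-divisor on $\Spec S$ with $K_S+\Gamma$ $\bQ$-Cartier. Choose a nonzero rational section $\theta$ of $\omega_S$, an integer $n>0$ and $h\in S^+$ such that $h^n\in S$ and $\Div(h^n)=n(\Div\theta+\Gamma)$. The \emph{BCM test ideal} is the $S$-module of rational functions determined by
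\[
\tau_C(S,\Gamma)\cdot\theta=\Image\big(H^{d-1}_\m(C)^\vee\to\omega_S\big),
\]
where the map is induced by $S\xrightarrow{\cdot h}C$. The pair is \emph{$\BCM_C$-regular} if $\tau_C(S,\Gamma)=S$.
\end{definition}

In \cite{MS21} the divisors $\Gamma$ and $K_S=\Div\theta$ are taken to be effective. By Lemma \ref{lem.basic}, the choice of $\theta$ makes no difference.

\begin{definition}[{\cite[Section 2]{MSTWW}}]\label{def.adj}
Choose $0\neq\eta\in\omega_R(D)$ and set $K_R=\Div\eta$, so that $K_R+D\geq 0$. Choose $f\in R$ with $\Div f=n(K_R+D+\Delta)$, and $g\in R^+$ with $g^n=f$. The \emph{BCM adjoint ideal} is determined by
\[
\adj^D_{B\to C}(R,D+\Delta)\cdot\eta=\Image\big(H^d_\m(I_{B\to C})^\vee\to\omega_R(D)\big),
\]
where the map is induced by $I_D\xrightarrow{\cdot g}I_{B\to C}$. The pair is \emph{purely $\BCM_{B\to C}$-regular} if $\adj^D_{B\to C}(R,D+\Delta)=R$.
\end{definition}

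\begin{lemma}\label{lem.basic}
Neither definition depends on the choices made, and $\adj^D_{B\to C}(R,D+\Delta)$ is contained in $R$.
\end{lemma}

\begin{proof}
For fixed $\eta$, the ratio of two choices of $g$ has a power that is a unit of $R$. The ratio is therefore a unit of $R^+$. It acts invertibly on $I_{B\to C}$, and so does not affect the image. Replacing $(\eta,g)$ by $(r\eta,rg)$ with $0\neq r\in R$ multiplies both $\eta$ and the image by $r$, and any two choices of $\eta$ have such a multiple in common. The same argument applies to $(\theta,h)$.

For the last claim, suppose that $a\neq 0$ is a rational function with $a\eta\in\omega_R$. Then $\Div(fa^n)=n(\Div(a\eta)+D+\Delta)\geq D$. Hence $(ga)^n\in I_D$, and so $ga\in I_D^+$. Thus $I_D\xrightarrow{\cdot g}I_{B\to C}$ factors as
\[
I_D\xrightarrow{\;a\mapsto a\eta\;}\omega_R\xrightarrow{\;a\eta\mapsto ga\;}I_{B\to C}.
\]
By \eqref{eq.duality}, the map in Definition \ref{def.adj} factors through $R=\Hom_R(\omega_R,\omega_R)\to\omega_R(D)$, which sends $r$ to $r\eta$.
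\end{proof}

\subsection{The different}
\label{sec.different}

From now on we take $\eta\in\omega_R(D)\setminus\omega_R$. Then $K_R$ has coefficient $-1$ along $D$, so $\bar f\neq 0$. By \eqref{eq.residue}, $\bar\eta:=\res(\eta)$ is nonzero as well.

The element $f^{-1}\eta^{\otimes n}$ generates the free module $\omega_R^{[n]}(nD+n\Delta)$, and its residue is $\bar f^{-1}\bar\eta^{\otimes n}$. By definition \cite[Section 4.1]{Kol13}, the different $\Delta_S=\diff_S(D+\Delta)$ is the $\bQ$-divisor for which this residue generates $\omega_S^{[n]}(n\Delta_S)$. In other words,
\begin{equation}\label{eq.different}
\Div_S(\bar g^{\,n})=\Div_S(\bar f)=n(\Div\bar\eta+\Delta_S).
\end{equation}
So $\tau_C(S,\Delta_S)$ may be computed with $\theta=\bar\eta$ and $h=\bar g$.

\section{Adjunction and its inversion}

\begin{theorem}\label{thm.main}
The map $R\to S$ sends $\adj^D_{B\to C}(R,D+\Delta)$ onto $\tau_C(S,\Delta_S)$. In particular,
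\[
\adj^D_{B\to C}(R,D+\Delta)\cdot S=\tau_C(S,\Delta_S).
\]
\end{theorem}

\begin{proof}
Write $J=\adj^D_{B\to C}(R,D+\Delta)$. Multiplication by $g$ is a map of complexes $[R\to R_D]\to[B\to C]$, and its source is quasi-isomorphic to $I_D$. The connecting maps in local cohomology therefore form a commutative square, which we display next to its Matlis dual:
\begin{equation}\label{eq.square}
\vcenter{\xymatrix{
H^{d-1}_\m(R_D)\ar[r]\ar[d]_{\cdot\bar g} & H^d_\m(I_D)\ar[d]^{\cdot g}\\
H^{d-1}_\m(C)\ar[r]_-{\delta} & H^d_\m(I_{B\to C})
}}
\qquad
\vcenter{\xymatrix{
\omega_{R_D} & \omega_R(D)\ar[l]_-{\res}\\
H^{d-1}_\m(C)^\vee\ar[u]^{\beta} & H^d_\m(I_{B\to C})^\vee\ar[l]^-{\delta^\vee}\ar[u]_{\alpha}
}}
\end{equation}
The kernel of $\delta$ is the image of $H^{d-1}_\m(B)$, which is zero because a system of parameters is a regular sequence on $B$. Hence $\delta^\vee$ is surjective, and so
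\[
\res(\Image\alpha)=\Image\beta.
\]
By definition, $\Image\alpha=J\cdot\eta$. The map $R_D\xrightarrow{\cdot\bar g}C$ factors as $R_D\subseteq S\xrightarrow{\cdot\bar g}C$, so $\Image\beta=\tau_C(S,\Delta_S)\cdot\bar\eta$ by \eqref{eq.different}. Since $J\subseteq R$ and $\res$ is $R$-linear, the equality above reads
\[
\{\bar r\,\bar\eta\mid r\in J\}=\tau_C(S,\Delta_S)\cdot\bar\eta.
\]
Cancelling $\bar\eta\neq 0$ gives the first claim. The second follows since $\tau_C(S,\Delta_S)$ is an $S$-module.
\end{proof}

\begin{corollary}\label{cor.inversion}
The pair $(R,D+\Delta)$ is purely $\BCM_{B\to C}$-regular if and only if $(S,\Delta_S)$ is $\BCM_C$-regular. When this holds, $D$ is normal.
\end{corollary}

\begin{proof}
If $J=R$, then $\tau_C(S,\Delta_S)=JS=S$. Conversely, suppose that $\tau_C(S,\Delta_S)=S$. By Theorem \ref{thm.main}, $J$ maps onto $S$, so $R_D=S$. Moreover $J$ contains an element congruent to $1$ modulo $I_D\subseteq\m$, so $J=R$.
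\end{proof}

This completes the proof of Theorem A.

\begin{remark}
One also says that $(S,\Delta_S)$ is \emph{BCM-regular}, or that $(R,D+\Delta)$ is \emph{purely BCM-regular}, if the corresponding condition holds for all perfectoid choices of the algebras. These two notions are shown to be equivalent in \cite[Section 3]{MSTWW}. The equivalence follows from Corollary \ref{cor.inversion} once we know that every perfectoid BCM algebra $C$ is compatible with some perfectoid BCM algebra $B$. Since $C$ is $p$-adically complete, we may take $B$ to be the $p$-adic completion of $R^+$. This ring is perfectoid \cite[Example 3.8]{BIM19}, and it is big Cohen-Macaulay by \cite{HH92} in characteristic $p$ and by \cite{Bha20} in mixed characteristic. These results play no role in the proof of Theorem A.
\end{remark}

\section{Application to lifting linear maps}

By \eqref{eq.duality}, $\tau_C(S,\Delta_S)\cdot\bar\eta$ is the set of values at $\bar g$ of the $S$-linear maps $C\to\omega_S$. Descriptions of test ideals of this type are studied in \cite{PRG21}. We now give one for the adjoint ideal. It parallels the use of maps compatible with a divisor in characteristic $p$ \cite{Sch09,Das15}.

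\begin{theorem}\label{thm.maps}
Let $\mathcal{M}$ be the set of pairs of $R$-linear maps $\phi\colon B\to\omega_R(D)$ and $\psi\colon C\to\omega_{R_D}$ with $\res\circ\,\phi=\psi\circ u$. Then every $R$-linear map $\psi\colon C\to\omega_{R_D}$ belongs to a pair in $\mathcal{M}$, and
\[
\adj^D_{B\to C}(R,D+\Delta)\cdot\eta=\{\phi(g)\mid(\phi,\psi)\in\mathcal{M}\}.
\]
\end{theorem}

\begin{proof}
The squares \eqref{eq.square} make sense with any $b\in B$ in place of $g$ and with $u(b)$ in place of $\bar g$. Let $\alpha_b$ and $\beta_b$ be the resulting maps; they depend $R$-linearly on $b$. Under the identification $H^{d-1}_\m(C)^\vee=\Hom_R(C,\omega_{R_D})$, the map $\beta_b$ is evaluation at $u(b)$. For $\lambda\in H^d_\m(I_{B\to C})^\vee$, set
\[
\phi_\lambda(b)=\alpha_b(\lambda),\qquad\psi_\lambda=\delta^\vee(\lambda).
\]
The commutativity of the squares says that $(\phi_\lambda,\psi_\lambda)\in\mathcal{M}$. Since $\delta^\vee$ is surjective, every $\psi$ is of the form $\psi_\lambda$. This proves the first claim.

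By Definition \ref{def.adj}, the left side of the asserted equality is the set of all $\phi_\lambda(g)$. So it remains to show that if $(\phi,\psi)\in\mathcal{M}$, then $\phi$ is of the form $\phi_\lambda$. Choose $\lambda$ with $\psi_\lambda=\psi$. By \eqref{eq.residue}, the difference $\chi=\phi-\phi_\lambda$ takes values in $\omega_R$, so it is an element of $\Hom_R(B,\omega_R)=H^d_\m(B)^\vee$. Let $\mu\in H^d_\m(I_{B\to C})^\vee$ be its pullback along $I_{B\to C}\to B$. Then $\phi_\mu(b)\in\Hom_R(I_D,\omega_R)$ is the map $a\mapsto\chi(ab)=a\chi(b)$. That is, $\phi_\mu=\chi$, and so $\phi=\phi_{\lambda+\mu}$.
\end{proof}

In particular, $(R,D+\Delta)$ is purely $\BCM_{B\to C}$-regular if and only if $\phi(g)=\eta$ for some $(\phi,\psi)\in\mathcal{M}$.

\end{document}
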